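# A Short Proof of the Composition Theorem for Magnetic Pseudodifferential Super Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Lein showed that the magnetic semi-super product and the magnetic super Weyl product act continuously on Hörmander classes of type $(\rho,0)$, $0\le\rho\le1$. We prove their theorem in full without oscillatory integrals or frame expansions. Both products come from applying one linear map twice, and that map is an absolutely convergent convolution restricted to a diagonal. The one analytic input is that a function with integrable derivatives has a decaying Fourier transform. From ordinary magnetic Weyl calculus we use only statements about Schwartz functions.

## 1 Introduction

A pseudodifferential calculus is useful because its symbol classes are stable under composition. For the gauge-covariant magnetic Weyl calculus of Müller [Mül99] and Măntoiu and Purice [MP04], this was established by Iftimie, Măntoiu and Purice [IMP07]. This paper concerns the corresponding result for *super* operators, which act on operators.

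### 1.1 Super operators and their two products

Let $\Xi=\mathbb R^{2d}$ be phase space, and let $\mathrm{op}^A$ be magnetic Weyl quantization for the field $B=\mathrm dA$. Lee and Lein [LL22] assign a super operator $\mathrm{Op}^A(F)$ to a function $F$ on $\Xi^2$, in such a way that $f_L\otimes f_R$ gives $\hat g\mapsto\mathrm{op}^A(f_L)\,\hat g\,\mathrm{op}^A(f_R)$. The *semi-super product* $\bullet^B$ and the *super Weyl product* $\sharp^B$ are determined by

$$
\mathrm{op}^A(F\bullet^Bg)=\mathrm{Op}^A(F)\,\mathrm{op}^A(g),\qquad \mathrm{Op}^A(F\sharp^BG)=\mathrm{Op}^A(F)\,\mathrm{Op}^A(G)\tag{1.1}
$$

for Schwartz functions, and are then extended by duality. The main result of [LL22] is Propositions 6.4 and 6.5 there, supported by Lemmas 5.5 and 5.9. It says that the extended products are defined on Hörmander symbols and give continuous bilinear maps

$$
\begin{aligned}
\bullet^B&:\ S^m_{\rho,0}(\Xi^2)\times S^{m'}_{\rho,0}(\Xi)\longrightarrow S^{m+m'}_{\rho,0}(\Xi),\\
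\bullet^B&:\ S^{m_L,m_R}_{\rho,0}(\Xi^2)\times S^{m'}_{\rho,0}(\Xi)\longrightarrow S^{m_L+m_R+m'}_{\rho,0}(\Xi),\\
\sharp^B&:\ S^m_{\rho,0}(\Xi^2)\times S^{m'}_{\rho,0}(\Xi^2)\longrightarrow S^{m+m'}_{\rho,0}(\Xi^2),\\
\sharp^B&:\ S^{m_L,m_R}_{\rho,0}(\Xi^2)\times S^{m_L',m_R'}_{\rho,0}(\Xi^2)\longrightarrow S^{m_L+m_L',\,m_R+m_R'}_{\rho,0}(\Xi^2).
\end{aligned}\tag{1.2}
$$

We prove this, under the same hypotheses, as Theorem 6.2.

### 1.2 The state of the art

We know of two earlier approaches. The original proof computes an integral formula for each product. It then estimates four oscillatory integrals, each regularized with six or eight differential operators, using refined bounds on the magnetic flux [LL22, Appendices A and B].

The second approach expands operators in the magnetic Gabor frames of Cornean, Helffer and Purice [CHP18], which Lee and Lein adapted to super operators [LL24]. Cornean and Thorn [CT26, Section 4] treat both products in this way, for classes of type $(0,0)$ with general tempered weights. Theirs is the closest recent work, and we claim no novelty for the weighted statements below. Their method rests on a characterization of symbol classes by matrix elements [CT26, Theorem 3.4], which builds on [Tho25]. It needs the convergence theory of the frame, an estimate from symbols to matrices, and a converse estimate that resums a matrix to a symbol.

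### 1.3 The present approach and its origins

Our proof consists of three observations.

1. Each super product is a composition of two *contractions*. A contraction takes the ordinary Weyl product in two variables of a function and leaves the others alone. So no formula for either super product has to be computed.
2. A contraction is a Fourier multiplier followed by restriction to a diagonal. After division by a high power of $1+|\mathbf Y|^2$, the multiplier has a decaying Fourier transform. In exchange, a power of $1-\Delta$ falls on the symbol, which does not increase its order.
3. Momentum derivatives obey Leibniz rules, so the case $\rho>0$ follows from the case $\rho=0$.

The oscillation of the multiplier is never used, and crude polynomial bounds on its phase suffice. One estimate then gives the four maps (1.2) as well as the statements about Schwartz functions that the duality argument needs.

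The ingredients are classical. Writing the non-magnetic Weyl product as a multiplier applied to $f\otimes g$ and restricted to the diagonal is standard [Hör79], [Zwo12, Chapter 4]. The division in step 2 is Schwartz's argument that the Fourier transform maps $\mathcal O_M$ to $\mathcal O_C'$ [Sch66, Chapter VII]. For $B=0$, such multiplier spaces have been used to study Moyal algebras, for instance by Soloviev [Sol12]. Step 1 is in the spirit of Kumano-go's reduction of multiple symbols [Kg75]. What we add is that this elementary argument absorbs the position-dependent magnetic phase and any number of extra variables, and therefore proves the whole theorem.

### 1.4 Outline

Section 2 collects the definitions. Section 3 introduces the contraction and contains the estimates. Sections 4, 5 and 6 treat Schwartz functions, duality and Hörmander symbols in turn. Appendix A covers an auxiliary statement that [LL22] makes for unbounded fields; the main theorem does not depend on it.

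## 2 Magnetic Weyl calculus and its super version

We write $X=(x,\xi)$, $Y=(y,\eta)$, $Z=(z,\zeta)$ for points of $\Xi$, and use bold letters such as $\mathbf X=(X_L,X_R)$ for points of $\Xi^2$. Put $\langle u\rangle=(1+|u|^2)^{1/2}$ and $(f,g)=\int fg$. The symplectic forms are $\sigma(X,Y)=\xi\cdot y-x\cdot\eta$ on $\Xi$ and $\Sigma=\sigma\oplus\sigma$ on $\Xi^2$. The associated Fourier transforms are

$$
(\mathcal F_\sigma f)(X)=\frac1{(2\pi)^d}\int_\Xi\mathrm dY\,\mathrm e^{\mathrm i\sigma(X,Y)}f(Y),\qquad\mathcal F_\Sigma=\mathcal F_\sigma\otimes\mathcal F_\sigma .
$$

Except in Appendix A, the following is in force.

**Assumption 2.1 (Bounded magnetic field).** The components $B_{jk}=\partial_jA_k-\partial_kA_j$ are smooth and bounded together with all their derivatives. The components of $A$ lie in $\mathcal C^\infty_{\rm pol}$, that is, they are smooth and each derivative is polynomially bounded. The parameters $\varepsilon,\lambda$ lie in $(0,1]$.

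### 2.1 The magnetic Weyl product

On $L^2(\mathbb R^d)$ let $Q=\varepsilon\hat x$ and $P^A=-\mathrm i\nabla-\lambda A(Q)$. The unitaries $w^A(X)=\mathrm e^{\mathrm i(x\cdot P^A-\xi\cdot Q)}$ define

$$
\mathrm{op}^A(f)=\frac1{(2\pi)^d}\int_\Xi\mathrm dX\,(\mathcal F_\sigma f)(X)\,w^A(X),\qquad f\in\mathcal S(\Xi).
$$

We use three basic facts from [MP04]; see [Lei10] for the version with $\varepsilon$ and $\lambda$. They hold whenever $A$ and $B$ are of class $\mathcal C^\infty_{\rm pol}$.

**(W1)** The map $\mathrm{op}^A$ is injective on $\mathcal S(\Xi)$.

**(W2)** For $f,g\in\mathcal S(\Xi)$ we have $\mathrm{op}^A(f)\,\mathrm{op}^A(g)=\mathrm{op}^A(f\star^Bg)$, where $f\star^Bg$ is the Schwartz function

$$
(f\star^Bg)(X)=\frac1{(2\pi)^{2d}}\int_{\Xi^2}\mathrm dY\,\mathrm dZ\;\mathrm e^{\mathrm i\sigma(X,Y+Z)}\,\mu(x,Y,Z)\,(\mathcal F_\sigma f)(Y)\,(\mathcal F_\sigma g)(Z).\tag{2.1}
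$$

Here $\mu(x,Y,Z)=\exp\bigl(\mathrm i\tfrac\varepsilon2\sigma(Y,Z)-\mathrm i\lambda\gamma^B(x,y,z)\bigr)$, and $\varepsilon\gamma^B$ is the flux of $B$ through the triangle with corners $x-\frac\varepsilon2(y+z)$, $x+\frac\varepsilon2(y-z)$, $x+\frac\varepsilon2(y+z)$.

**(W3)** For $f,g\in\mathcal S(\Xi)$ we have $\int f\star^Bg=\int fg$.

Consequently $\star^B$ is associative, and $\int f_1\star^B\cdots\star^Bf_n$ is invariant under cyclic permutations. Parametrizing the triangle gives

$$
\gamma^B(x,y,z)=\varepsilon\sum_{j,k=1}^dy_jz_k\int_0^1\mathrm ds\int_0^s\mathrm dt\;B_{jk}\bigl(x+\varepsilon(s-\tfrac12)y+\varepsilon(t-\tfrac12)z\bigr).\tag{2.2}
$$

From now on we omit the superscript $B$ on the three products.

### 2.2 The magnetic super Weyl quantization

For $F\in\mathcal S(\Xi^2)$ and a bounded operator $\hat g$, set

$$
\mathrm{Op}^A(F)\,\hat g=\frac1{(2\pi)^{2d}}\int_{\Xi^2}\mathrm d\mathbf X\,(\mathcal F_\Sigma F)(\mathbf X)\,w^A(X_L)\,\hat g\,w^A(X_R).
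$$

Since $w^A(X)$ is unitary,

$$
\|\mathrm{op}^A(f)\|\le\|\mathcal F_\sigma f\|_{L^1},\qquad\|\mathrm{Op}^A(F)\,\hat g\|\le\|\mathcal F_\Sigma F\|_{L^1}\,\|\hat g\|.\tag{2.3}
$$

The map $\mathrm{Op}^A$ is injective. Indeed, if $\mathrm{Op}^A(F)=0$, then taking $\hat g$ of rank one shows that $\mathcal F_\Sigma F$ integrates to zero against every product $\langle\varphi,w^A(X_L)\varphi'\rangle\,\langle\psi,w^A(X_R)\psi'\rangle$. Applying (W1) in each variable in turn gives $F=0$. So each equation in (1.1) has at most one Schwartz solution.

### 2.3 The products of distributions

The extension in [LL22, Section 5] has two stages. We recall it so that we can check that our construction gives the same products. Write $F^{\rm t}(X_L,X_R)=F(X_R,X_L)$.

**(D1)** For Schwartz functions $g$ and $G$, the maps $F\mapsto F\bullet g$, $F\mapsto F\sharp G$ and $F\mapsto G\sharp F$ are extended weak-$*$ continuously to $F\in\mathcal S'(\Xi^2)$, with values in $\mathcal S'$.

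**(D2)** The *semi-super Moyal space* $\mathfrak m^B$ consists of those $F\in\mathcal S'(\Xi^2)$ for which $h\mapsto F^{\rm t}\bullet h$ maps $\mathcal S(\Xi)$ continuously to itself. The *super Moyal algebra* $\mathcal M^B$ consists of those $F$ for which $F\sharp H$ and $H\sharp F$ are Schwartz whenever $H$ is. One defines

$$
(F\bullet g,h)=(g,F^{\rm t}\bullet h),\qquad(F\sharp G,H)=(F,G\sharp H)\tag{2.4}
$$

for all Schwartz $h$ and $H$. In the first formula $F\in\mathfrak m^B$ and $g\in\mathcal S'(\Xi)$; in the second $F,G\in\mathcal M^B$.

## 3 The contraction

For tensor products of Schwartz functions, (1.1) is solved by

$$
(f_L\otimes f_R)\bullet g=f_L\star g\star f_R,\qquad(f_L\otimes f_R)\,\sharp\,(g_L\otimes g_R)=(f_L\star g_L)\otimes(g_R\star f_R).\tag{3.1}
$$

Each right-hand side contains two Weyl products. This suggests letting $\star$ act on two variables of a function that need not factorize.

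### 3.1 A convolution formula on $\mathcal S$

**Definition 3.1 (Contraction).** For $r\ge0$ and $U\in\mathcal S(\Xi^2\times\mathbb R^r)$, let

$$
(\Pi U)(X,W)=\frac1{(2\pi)^{2d}}\int_{\Xi^2}\mathrm d\mathbf Y\;\mathrm e^{\mathrm i\Sigma((X,X),\mathbf Y)}\,\mu(x,\mathbf Y)\,(\mathcal F_\Sigma U)(\mathbf Y,W).
$$

Here $\mathbf Y=(Y,Z)$. The transform $\mathcal F_\Sigma$, like the Laplacian $\Delta$ below, acts only on the variables $(X_1,X_2)\in\Xi^2$ of $U(X_1,X_2,W)$.

By (2.1), $\Pi(f\otimes g\otimes u)=(f\star g)\otimes u$. For an integer $K>2d$ we define the bounded function

$$
k_K(x,\mathbf V)=\frac1{(2\pi)^{4d}}\int_{\Xi^2}\mathrm d\mathbf Y\;\mathrm e^{\mathrm i\Sigma(\mathbf V,\mathbf Y)}\,\langle\mathbf Y\rangle^{-2K}\mu(x,\mathbf Y).\tag{3.2}
$$

**Lemma 3.2.**

(1) *For $U\in\mathcal S(\Xi^2\times\mathbb R^r)$ and $K>2d$,*

$$
(\Pi U)(X,W)=\int_{\Xi^2}\mathrm d\mathbf V\;k_K(x,\mathbf V)\,\bigl((1-\Delta)^KU\bigr)\bigl((X,X)-\mathbf V,\,W\bigr).\tag{3.3}
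$$

(2) *Let $N\in\mathbb N$ and $K=2N+2d+1$. Then $k_K$ is $N$ times continuously differentiable in $x$, and*

$$
|\partial_x^ak_K(x,\mathbf V)|\le C_N\,\langle\mathbf V\rangle^{-N},\qquad|a|\le N,
$$

*with $C_N$ independent of $x$, $\varepsilon$ and $\lambda$.*

*Proof.* (1) In Definition 3.1 substitute $\mathcal F_\Sigma U=\langle\mathbf Y\rangle^{-2K}\,\mathcal F_\Sigma(1-\Delta)^KU$, and write out $\mathcal F_\Sigma$ as an integral over $\mathbf X'$. The double integral converges absolutely. Integrating over $\mathbf Y$ first produces $k_K(x,(X,X)-\mathbf X')$, which gives (3.3).

(2) By (2.2), the phase of $\mu$ is a quadratic form in $\mathbf Y$ whose coefficients are functions of $(x,\mathbf Y)$ that are bounded with all their derivatives, uniformly in $\varepsilon$ and $\lambda$. So every derivative of the phase is $O(\langle\mathbf Y\rangle^2)$, and every derivative of $\mu$ of order $n$ is $O(\langle\mathbf Y\rangle^{2n})$. The derivatives of $\langle\mathbf Y\rangle^{-2K}\mu$ of order at most $2N$ are therefore bounded by

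$$
C\langle\mathbf Y\rangle^{4N-2K}=C\langle\mathbf Y\rangle^{-4d-2},
$$

which is integrable on $\Xi^2=\mathbb R^{4d}$. For $|a|,|\beta|\le N$, the function $\mathbf V^\beta\partial_x^ak_K$ is a constant multiple of the Fourier transform of one of these derivatives. Hence it is bounded. $\square$

### 3.2 Extension to weighted classes

**Definition 3.3 (Weighted classes).** A *weight* on $\mathbb R^n$ is a positive function $M$ such that $M(u+v)\le C\,M(u)\langle v\rangle^s$ for some $C>0$, $s\ge0$ and all $u,v$. The Fréchet space $S(M)$ consists of the smooth $U$ for which all the seminorms

$$
\|U\|_{M,N}=\max_{|\alpha|\le N}\,\sup_u\frac{|\partial^\alpha U(u)|}{M(u)}
$$

are finite. We write $\mathcal P(\mathbb R^n)$ for the union of all $S(M)$. We say that $U_j\to U$ *boundedly* if the sequence is bounded in some $S(M)$ and $\partial^\alpha U_j\to\partial^\alpha U$ pointwise for every $\alpha$.

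All real powers of $\langle u\rangle$ are weights, by Peetre's inequality. Products of weights, and compositions of weights with linear maps, are again weights. We have $\mathcal S=\bigcap_JS(\langle u\rangle^{-J})$, with the same topology.

Fix $\chi\in\mathcal C^\infty_{\rm c}$ equal to $1$ near $0$. For $U\in S(M)$, the *cutoffs* $U_j=\chi(\cdot/j)\,U$ are bounded in $S(M)$ and converge boundedly to $U$. Bounded convergence is preserved by tensor products. It implies weak-$*$ convergence in $\mathcal S'$, by dominated convergence.

**Proposition 3.4.** *The contraction has a unique extension $\Pi:\mathcal P(\Xi^2\times\mathbb R^r)\to\mathcal P(\Xi\times\mathbb R^r)$ that preserves bounded convergence. For every weight $M$, it is a continuous linear map*

$$
\Pi:S(M)\longrightarrow S(M_{\rm diag}),\qquad M_{\rm diag}(X,W):=M(X,X,W),
$$

*uniformly in $\varepsilon$ and $\lambda$. Moreover,*

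$$
\nabla_\xi\,\Pi U=\Pi\,(\nabla_{\xi_1}+\nabla_{\xi_2})U,\qquad\nabla_W\,\Pi U=\Pi\,\nabla_WU.\tag{3.4}
$$

*Proof.* Let $U\in S(M)$, and let $s$ be an exponent for $M$ as in Definition 3.3. Take any integer $N>s+4d$, put $K=2N+2d+1$, and denote the right-hand side of (3.3) by $\Pi^{(N)}U$. By Lemma 3.2 (2), every derivative of the integrand in $(X,W)$ of order at most $N$ is bounded by

$$
C\,\|U\|_{M,N+2K}\;M(X,X,W)\,\langle\mathbf V\rangle^{s-N}.
$$

This is integrable in $\mathbf V$, locally uniformly in $(X,W)$. So $\Pi^{(N)}U$ is of class $\mathcal C^N$, and

$$
\|\Pi^{(N)}U\|_{M_{\rm diag},N}\le C\,\|U\|_{M,N+2K}.\tag{3.5}
$$

If $U_j\to U$ boundedly in $S(M)$, the same bound and dominated convergence show that $\Pi^{(N)}U_j\to\Pi^{(N)}U$ pointwise, with all derivatives up to order $N$.

Apply this to the cutoffs of $U$. Lemma 3.2 (1) gives $\Pi^{(N)}U=\lim_j\Pi U_j$, so $\Pi U:=\Pi^{(N)}U$ depends on neither $N$ nor $M$, and it is the only possible extension. As $N$ is arbitrarily large, $\Pi U$ is smooth, (3.5) gives continuity, and bounded convergence is preserved. Finally, (3.4) follows from (3.3) because $k_K$ depends on neither $\xi$ nor $W$. $\square$

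## 4 The super products and the calculus on $\mathcal S$

For a function of $X_1,X_2,\ldots\in\Xi$, let $\Pi_{ij}$ be the contraction in the ordered pair $(X_i,X_j)$. The other variables play the role of $W$, and the new variable is again called $X_i$.

**Definition 4.1.** For $F,G\in\mathcal P(\Xi^2)$ and $g\in\mathcal P(\Xi)$, set

$$
\begin{aligned}
F\bullet g&=\Pi_{13}\,\Pi_{12}\,\bigl[F(X_1,X_3)\,g(X_2)\bigr],\\
F\sharp G&=\Pi_{34}\,\Pi_{12}\,\bigl[F(X_1,X_4)\,G(X_2,X_3)\bigr].
\end{aligned}\tag{4.1}
$$

In the second line, the remaining variables $(X_1,X_3)$ are read as $(X_L,X_R)$.

From here on, $\bullet$ and $\sharp$ denote the maps (4.1). Propositions 4.3 and 5.1 will identify them with the products of [LL22].

**Corollary 4.2.** *Let $M,M'$ be weights on $\Xi^2$ and let $M_0$ be a weight on $\Xi$.*

(1) *The bilinear maps*

$$
\bullet:S(M)\times S(M_0)\to S(M_{\rm diag}M_0),\qquad\sharp:S(M)\times S(M')\to S(MM')
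$$

*are continuous, uniformly in $\varepsilon$ and $\lambda$. If both factors converge boundedly, so does their product.*

(2) *If either factor space is replaced by $\mathcal S$, the products are continuous with values in $\mathcal S$.*

(3) *The following Leibniz rules hold:*

$$
\begin{aligned}
\nabla_\xi(F\bullet g)&=(\nabla_{\xi_L}F+\nabla_{\xi_R}F)\bullet g+F\bullet\nabla_\xi g,\\
\nabla_{\xi_i}(F\sharp G)&=(\nabla_{\xi_i}F)\,\sharp\,G+F\,\sharp\,\nabla_{\xi_i}G,\qquad i=L,R.
\end{aligned}
$$

*Proof.* Forming the brackets in (4.1) is continuous into the classes with weights $M(X_1,X_3)M_0(X_2)$ and $M(X_1,X_4)M'(X_2,X_3)$. Two applications of Proposition 3.4 give (1), and two applications of (3.4) give (3).

For (2), apply (1) with the weight $\langle\cdot\rangle^{-J}$ on the Schwartz factor. The other weight is $O(\langle\cdot\rangle^s)$ for a fixed $s$, and $J$ is arbitrary. $\square$

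**Proposition 4.3.** *On Schwartz functions, the products (4.1) satisfy (1.1) and (2.4).*

*Proof.* By Corollary 4.2 (2) and (2.3), both sides of each identity are multilinear and continuous in the Schwartz topology. Tensor products span a dense subspace of $\mathcal S(\Xi^2)$. So we may assume $F=f_L\otimes f_R$, $G=g_L\otimes g_R$ and $H=h_L\otimes h_R$.

Then (4.1) reduces to (3.1), and (1.1) follows from (W2). By (W3) and cyclicity, both sides of the first identity in (2.4) equal $\int f_L\star g\star f_R\star h$. Both sides of the second equal

$$
\Bigl(\int f_L\star g_L\star h_L\Bigr)\Bigl(\int h_R\star g_R\star f_R\Bigr).\qquad\square
$$

**Remark 4.4.** Lee and Lein point out that approximation by tensor products is not available in the Fréchet topology of Hörmander classes [LL22, Section 4]. We use it only in $\mathcal S$, and only for algebraic identities. The estimate (3.5) applies directly to functions that do not factorize.

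## 5 Extension of the super calculus by duality

**Proposition 5.1.** *We have $\mathcal P(\Xi^2)\subset\mathfrak m^B\cap\mathcal M^B$. For factors in $\mathcal P$, the products defined by* (D1) *and* (D2) *coincide with (4.1).*

*Proof.* Let $F,G\in\mathcal P(\Xi^2)$ and $g\in\mathcal P(\Xi)$ have cutoffs $F_j,G_j,g_j$, and let $h,H$ be Schwartz functions.

By Corollary 4.2 (1), the sequences $F_j\bullet h$, $F_j\sharp H$ and $H\sharp F_j$ converge boundedly, hence in $\mathcal S'$, to $F\bullet h$, $F\sharp H$ and $H\sharp F$. Since $F_j\to F$ in $\mathcal S'$, Proposition 4.3 shows that these limits are the products (D1). Corollary 4.2 (2), applied to $F$ and to $F^{\rm t}$, now gives $F\in\mathfrak m^B\cap\mathcal M^B$.

Proposition 4.3 also gives

$$
(F_j\bullet g_j,h)=(g_j,F_j^{\rm t}\bullet h),\qquad(F_j\sharp G_j,H)=(F_j,G_j\sharp H).
$$

In each of these four pairings, both entries converge pointwise, the first has a polynomial bound uniform in $j$, and the second is bounded in $\mathcal S$. All of this follows from Corollary 4.2. Dominated convergence yields (2.4) for the products (4.1), so they agree with (D2). $\square$

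## 6 The super calculus for Hörmander symbols

**Definition 6.1 (Hörmander classes).** Let $0\le\rho\le1$, and abbreviate $F^{(\alpha_L,\alpha_R)}=\partial_{\xi_L}^{\alpha_L}\partial_{\xi_R}^{\alpha_R}F$. The three Hörmander classes consist of the smooth functions that satisfy the following conditions for all multi-indices:

$$
\begin{aligned}
g\in S^m_{\rho,0}(\Xi)&:\quad\partial_\xi^\beta g\in S\bigl(\langle\xi\rangle^{m-\rho|\beta|}\bigr),\\
F\in S^m_{\rho,0}(\Xi^2)&:\quad F^{(\alpha_L,\alpha_R)}\in S\bigl(\langle(\xi_L,\xi_R)\rangle^{m-\rho(|\alpha_L|+|\alpha_R|)}\bigr),\\
F\in S^{m_L,m_R}_{\rho,0}(\Xi^2)&:\quad F^{(\alpha_L,\alpha_R)}\in S\bigl(\langle\xi_L\rangle^{m_L-\rho|\alpha_L|}\,\langle\xi_R\rangle^{m_R-\rho|\alpha_R|}\bigr).
\end{aligned}
$$

They are topologized by the seminorms of these derivatives in the indicated spaces.

Since $\rho\ge0$, further derivatives never worsen the usual symbol bounds. So these are the classes of [LL22], with the same Fréchet topologies.

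**Theorem 6.2 (Lee and Lein).** *Suppose Assumption 2.1 holds and $0\le\rho\le1$. For all real orders, the classes $S^m_{\rho,0}(\Xi^2)$ and $S^{m_L,m_R}_{\rho,0}(\Xi^2)$ lie in $\mathfrak m^B\cap\mathcal M^B$, and the four bilinear maps (1.2) are well defined and continuous. The seminorm estimates are uniform in $\varepsilon,\lambda\in(0,1]$.*

*Proof.* All these classes lie in $\mathcal P$. So Proposition 5.1 gives the inclusions and allows us to use Corollary 4.2.

*The semi-super product.* By the Leibniz rule, $\partial_\xi^\nu(F\bullet g)$ is a finite sum of terms

$$
F^{(\alpha_L,\alpha_R)}\bullet\partial_\xi^\beta g,\qquad\alpha_L+\alpha_R+\beta=\nu.
$$

If $F\in S^{m_L,m_R}_{\rho,0}(\Xi^2)$, put $m=m_L+m_R$. For either class, the weight of $F^{(\alpha_L,\alpha_R)}$ restricted to the diagonal is comparable to $\langle\xi\rangle^{m-\rho(|\alpha_L|+|\alpha_R|)}$. By Corollary 4.2 (1), each term lies in $S(\langle\xi\rangle^{m+m'-\rho|\nu|})$.

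*The super Weyl product.* Likewise, $(F\sharp G)^{(\nu_L,\nu_R)}$ is a finite sum of terms

$$
F^{(\alpha_L,\alpha_R)}\,\sharp\,G^{(\nu_L-\alpha_L,\,\nu_R-\alpha_R)}.
$$

By Corollary 4.2 (1), the weights of the two factors multiply. Depending on the class, their product is

$$
\langle(\xi_L,\xi_R)\rangle^{m+m'-\rho(|\nu_L|+|\nu_R|)}\qquad\text{or}\qquad\langle\xi_L\rangle^{m_L+m_L'-\rho|\nu_L|}\,\langle\xi_R\rangle^{m_R+m_R'-\rho|\nu_R|}.
$$

In all four cases this is the weight that Definition 6.1 requires of the target space. Corollary 4.2 (1) also bounds every seminorm of every term by a product of seminorms of the two factors, uniformly in $\varepsilon$ and $\lambda$. This proves continuity. $\square$

## Appendix A. Polynomially bounded magnetic fields

The inclusion of the Hörmander classes in $\mathfrak m^B$ is stated in [LL22, Lemma 5.5] for fields of polynomial growth. The same convolution formula covers this case.

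**Proposition A.1.** *If $A$ and $B$ are only of class $\mathcal C^\infty_{\rm pol}$, then still $\mathcal P(\Xi^2)\subset\mathfrak m^B\cap\mathcal M^B$.*

*Proof.* Lemma 3.2 (1) remains valid, since it uses only $|\mu|=1$. Given $N$, choose $p\in\mathbb N$ such that the derivatives of $\mathrm e^{-\mathrm i\lambda\gamma^B}$ of order at most $2N$ are $O(\langle x\rangle^p\langle\mathbf Y\rangle^p)$. Let $v=(v_1,v_2)$ be the position part of $\mathbf V=(V_1,V_2)$. Multiplying (3.2) by a component of $v$ corresponds to a derivative in $(\eta,\zeta)$, and $\gamma^B$ does not depend on these variables. So for $K$ large enough, the proof of Lemma 3.2 (2) gives

$$
|\partial_x^ak_K(x,\mathbf V)|\le C\,\langle\mathbf V\rangle^{-N}\,\langle x\rangle^p\,\langle v\rangle^{-p},\qquad|a|\le N.\tag{A.1}
$$

For $s\ge0$ and a weight $M$ on $\mathbb R^r$, consider the Fréchet space

$$
E=\bigcap_{J\ge0}S\bigl(\langle X_1\rangle^s\langle X_2\rangle^{-J}M(W)\bigr).
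$$

Given $J$, take any $N>2s+J+4d$, and then $p$ and $K$ as above. For $U\in E$, each derivative of $U$ at $((X,X)-\mathbf V,W)$ is bounded by a seminorm of $U$ times

$$
M(W)\,\langle X-V_1\rangle^s\langle X-V_2\rangle^{-s-J}\langle x-v_2\rangle^{-p}\le C\,M(W)\,\langle X\rangle^{-J}\langle\mathbf V\rangle^{2s+J}\,\langle x\rangle^{-p}\langle v\rangle^p.
$$

The last two factors cancel those in (A.1), and $\langle\mathbf V\rangle^{2s+J-N}$ is integrable. As in Proposition 3.4, formula (3.3) therefore defines a continuous map

$$
\Pi:E\longrightarrow\bigcap_{J\ge0}S\bigl(\langle X\rangle^{-J}M(W)\bigr).
$$

It preserves pointwise convergence of all derivatives along bounded sequences. The same holds with the roles of $X_1$ and $X_2$ exchanged in $E$.

Now let one factor in (4.1) be Schwartz and the other lie in $\mathcal P(\Xi^2)$. Each contraction then pairs a variable of polynomial growth with a variable of rapid decay. By what we just proved, it produces a variable of rapid decay and keeps the weight in the other variables. Hence $F\bullet h$, $F\sharp H$ and $H\sharp F$ are Schwartz functions that depend continuously on both factors. They are also the limits in $\mathcal S'$ of the products with the cutoffs $F_j$. Proposition 4.3 and the proof of the inclusion in Proposition 5.1 now apply unchanged. $\square$
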